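# Entanglement entropy of $AdS_5\times S^5$ with massive flavors to all orders in the backreaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study holographic entanglement entropy in the smeared D3/D7 background with massive flavors, without expanding in the backreaction parameter $\epsilon_*\propto\lambda N_f/N_c$. For any diagonal quark mass matrix, we prove that the minimal surface of a strip, a cylinder or a ball is unique in ten dimensions and has no phase transition, provided the cut-off lies below the radius where the holographic $c$-function diverges. This bound is sharp: beyond it the strip has exactly one first-order transition. For $\epsilon_*\le1$ the absence of transitions extends to all smooth convex regions. We also construct flavor-mixing masses for which the strip has a first-order transition at zero temperature, with unbroken supersymmetry and arbitrarily small $\epsilon_*$.

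## 1 Introduction

If a system in a pure state is divided into a region $A$ and its complement, the correlations between the two parts are measured by the entanglement entropy (EE) $S_A=-\mathrm{tr}\,\rho_A\log\rho_A$. In a theory with a gravity dual, the formula of Ryu and Takayanagi [1] gives

$$S_A=\min_\Sigma\frac{\mathrm{Area}(\Sigma)}{4G_N^{(10)}},\tag{1.1}$$

where $\Sigma$ is homologous to $A$ and the area is taken in the Einstein frame.

Several extremal surfaces can compete in (1.1). Klebanov, Kutasov and Murugan [2] found that in confining backgrounds the minimal surface of a strip jumps at a critical width. Jumps also occur in sufficiently steep renormalization group flows [3,4], and at the flavor mass scale of the Klebanov–Strassler background [5].

For $\mathcal N=4$ SYM with smeared massive flavors [6–8], the EE is known at first order in $\epsilon_*=\lambda_*N_f/(8\pi^2N_c)$. Kontoudi and Policastro [9] computed it for the strip and the ball. Probe computations appear in [10,11], and the extension to the conifold in [12]. Hu and Wu [13] argued, from limits and plots of the first-order expressions, that the strip has no phase transition. They suggested zero temperature as the reason. Beyond first order, the strip has been studied for massless flavors [14], and the massive ABJM model has been treated numerically [15]. We know of no all-orders result for the massive D3/D7 system.

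In this paper we work with the exact solution and obtain three results.

1. For any spectrum of diagonal masses, strips, cylinders and balls have no phase transition if the area density of the radial slices is still increasing at the cut-off. Otherwise the strip has a transition, whose order we determine.
2. For $\epsilon_*\le1$ there is no transition for any smooth, strictly star-shaped, mean-convex region.
3. For every $0<\epsilon_*\le1$ there are supersymmetric flavor-mixing masses for which the strip has a first-order transition. Zero temperature therefore does not explain the behavior found in [13].

The first two results also hold for the flavored conifold of [7]. By "no phase transition" we mean that the minimizer of (1.1) is unique, that it depends differentiably on the region, and that $S_A$ is twice continuously differentiable. This is compatible with the singular fourth derivative found at the mass threshold in [11].

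Section 2 reduces the problem to inequalities for one function of the radius and checks them in pure $AdS_5\times S^5$. Section 3 describes the flavored backgrounds. Section 4 proves the inequalities and states the results precisely. Section 5 concludes.

## 2 Holographic entanglement entropy

All our backgrounds have a time slice with metric

$$ds^2=h^{-1/2}\big(d\vec x^{\,2}+H\,du^2\big)+h^{1/2}\big[S^2ds_{KE}^2+F^2(d\tau+A_{KE})^2\big],\qquad H=hS^8F^2 .\tag{2.1}$$

The bracket is a squashed metric on a Sasaki–Einstein space $X_5$. The functions depend only on $u\ge0$, and the cut-off is at $u=0$. We define $V=1/H$ and denote $u$-derivatives by primes. Throughout this section we assume

$$V\asymp u^{3/2}\qquad(u\to\infty),\tag{2.2}$$

meaning that the ratio stays between two positive constants.

We minimize over all hypersurfaces $\Sigma$ which, together with $A\times X_5$, enclose a bounded region $\Omega$. They may have any topology, depend on the internal coordinates, and run along the cut-off. Directions in which $A$ is infinite are compactified on a torus. A graph $u(\vec x)$ has area

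$$\mathrm{Vol}(X_5)\int d^3x\,\sqrt{H+H^2|\nabla u|^2}.\tag{2.3}$$

The main condition we will use is

$$V\in C^2,\qquad V''>0,\qquad V'\ \text{strictly concave}.\tag{2.4}$$

### 2.1 Entanglement entropy of the strip

Let $s(l)$ be the minimal area for a strip of width $l$, divided by $\mathrm{Vol}(X_5)$ and by the area of the torus. Suppose that $V\in C^1$, and that for some $a_0\ge0$ we have $V\le V(0)=V(a_0)$ on $[0,a_0]$ and $V'>0$ on $(a_0,\infty)$.

An extremal graph with turning point $a>a_0$ obeys $u_{xx}=-V'/2$ and $u_x^2=V(a)-V(u)$. Its width is

$$\ell(a)=2\int_0^a\frac{du}{\sqrt{V(a)-V(u)}}\ \ge\ \frac{2a}{\sqrt{V(a)}},\tag{2.5}$$

which diverges as $a\to\infty$. Put $w=\sqrt{H(a)}$ and $w_0=\sqrt{H(0)}$, and define

$$G(w)=2\int_0^{a}\sqrt{H(H-w^2)}\,du\quad(0<w<w_0),\qquad G(w_0)=0 .$$

Then $dG/dw=-\ell(a)$ for $w<w_0$.

Slice an arbitrary $\Sigma$ at fixed points of the torus and of $X_5$. Almost every slice contains a curve joining the two edges of the strip. By the coarea formula, the normalized area of $\Sigma$ is at least the average length of these curves in the metric $H\,dx^2+H^2du^2$. If $w$ is the minimum of $\sqrt H$ on one curve, the Cauchy–Schwarz inequality gives

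$$\sqrt{H\,dx^2+H^2du^2}\ \ge\ w\,|dx|+\sqrt{H(H-w^2)}\,|du| .$$

That curve therefore has length at least $wl+G(w)$.

This lower bound decreases with $w$ for small $w$. Its minimum is thus attained either at $w_0$ or at a point where $\ell(a)=l$. In the first case the surface lying in the cut-off saturates it, and in the second the extremal graph does. Hence

$$s(l)=\min_{0<w\le w_0}\,[\,wl+G(w)\,].\tag{2.6}$$

So $s$ is concave, and each minimizing $w$ is the slope of a supporting line. Also $s(l)<G(0^+)=2\int_0^\infty H\,du$, which is the finite area of the disconnected surface. That surface never dominates. We need three further consequences of (2.6).

**(i) Suppose $a_0=0$ and $\ell(a_2)<\ell(a_1)$ for some $0<a_1<a_2$.** The corresponding values $w_1>w_2$ cannot both be minimizers, because a concave function cannot have the larger slope at the larger width. Every minimizer obeys $G(w)\le w_0l$ and $wl\le G(0^+)$, so $ds/dl$ falls from $w_0$ to $0$ as $l$ goes from $0$ to $\infty$. It must therefore jump across $w_1$ or $w_2$. There is a first-order transition.

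**(ii) Suppose (2.4) holds and $V'(0)=0$.** Write

$$\ell(a)=2\int_0^1dt\left[\int_t^1\frac{V'(a\sigma)}{a}\,d\sigma\right]^{-1/2}.$$

Since $V'(u)/u$ strictly decreases, $\ell$ strictly increases from $l_c=\pi\sqrt{2/V''(0)}$ to infinity. For $l\le l_c$ we have the volume law $s=w_0l$. At $l_c$ the surface leaves the cut-off continuously, and $ds/dl$ is continuous everywhere.

**(iii) Suppose (2.4) holds and $V'(0)<0$.** Now $a_0>0$, and $G(w)\ge G_0:=G(w_0^-)>0$ for $w<w_0$. The volume law holds exactly for

$$l\le l_c=\inf_{w<w_0}\frac{G(w)}{w_0-w},\qquad 0<l_c<\infty .$$

For $l>l_c$ every minimizer has $w<w_0-G_0/l$, so $ds/dl$ jumps at $l_c$.

There is no other jump. Two minimizers below $w_0$ would have a third critical point between them. This would give three graphs $u_1,u_2,u_3$ of equal width, with $a_1<a_2<a_3$. The distance from the edge to a given depth decreases with $a$, so $u_1<u_2<u_3$ in the interior. The differences $\psi_i=u_{i+1}-u_i$ vanish at both edges and satisfy

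$$\partial_x^2\psi_i+U_i\psi_i=0,\qquad U_i=\frac{V'(u_{i+1})-V'(u_i)}{2(u_{i+1}-u_i)} .$$

Integration by parts gives $\int(U_1-U_2)\psi_1\psi_2\,dx=0$. But strict concavity gives $U_1>U_2$, a contradiction. For $l>l_c$ the minimizing $w$ is therefore unique, and so continuous in $l$.

Counting arguments of this kind are classical for two-point boundary value problems [16]. Volume laws from surfaces that follow the cut-off are known in non-local theories [17].

### 2.2 Calculation of entanglement entropy for other shapes

We will establish minimality by a calibration argument, familiar in holography from [18]. Let $X$ be a unit vector field equal to the outward normal on a surface $\Sigma_0$ that encloses $\Omega_0$. For any competitor $\Sigma$ with outward normal $N$, the divergence theorem gives

$$\mathrm{Area}(\Sigma)-\mathrm{Area}(\Sigma_0)=\int_\Sigma(1-X\cdot N)+\int_{\Omega\setminus\Omega_0}\mathrm{div}X-\int_{\Omega_0\setminus\Omega}\mathrm{div}X .\tag{2.7}$$

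**Strips, cylinders and balls.** Assume (2.4) and $V'(0)>0$. Let $r$ be the radius in $n=1,2$ or $3$ of the spatial directions. The Euler–Lagrange equation of (2.3) is

$$u_{rr}+\frac{n-1}{r}\,u_r\Big(1+\frac{u_r^2}{V}\Big)+\frac{V'}2=0 .\tag{2.8}$$

Let $u(r;a)$ be the regular solution with $u(0)=a$ and $u_r(0)=0$. It depends on $a$ in a $C^1$ way.

At any zero of $u_r$ we have $u_{rr}<0$, so $u_r<0$ for $r>0$. Equation (2.8) also shows that $V+u_r^2$ is non-increasing. With $K=V(a)/V(0)$, it follows that

$$\partial_r|u_r|+\frac{(n-1)K}{r}|u_r|\ge\frac{V'(0)}2,\qquad\text{and so}\qquad\frac{V'(0)\,r}{2nK}\le|u_r|\le\sqrt{V(a)} .$$

The solution therefore reaches the cut-off at a finite radius $r_a$, with

$$\frac{a}{\sqrt{V(a)}}\le r_a\le\sqrt{\frac{4nKa}{V'(0)}} .\tag{2.9}$$

Thus $r_a\to0$ as $a\to0$. As $a\to\infty$, both $r_a$ and $u(r;a)\ge a-r\sqrt{V(a)}$ tend to infinity.

Next we show that $\psi=\partial_au$ is positive. It obeys $\psi(0)=1$, $\psi_r(0)=0$ and $\mathcal L\psi=0$, where

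$$\mathcal L=\partial_r^2+B\,\partial_r+\frac{V''}2-\frac{n-1}{r}\frac{u_r^3V'}{V^2},\qquad B=\frac{n-1}{r}\Big(1+\frac{3u_r^2}{V}\Big).$$

As is usual for sublinear equations, we compare $\psi$ with $u$ itself. Using (2.8),

$$\mathcal Lu=-\frac12\,(V'-uV'')+\frac{n-1}{r}\,\frac{u_r^3}{V^2}\,(2V-uV').\tag{2.10}$$

Concavity gives $V'-uV''\ge V'(0)>0$. This expression is the derivative of $2V-uV'$, which is therefore positive too. Hence $\mathcal Lu<0$.

The Wronskian $\mathcal W=u\psi_r-\psi u_r$ vanishes at $r=0$ and satisfies $\mathcal W_r+B\mathcal W=-\psi\,\mathcal Lu$. As long as $\psi>0$, it follows that $\mathcal W>0$, so $\psi/u$ increases. Thus $\psi$ cannot vanish before $r_a$. At $r_a$ the inequality $\mathcal W=-\psi u_r>0$ gives $\psi>0$ as well. In particular $dr_a/da=-\psi/u_r>0$.

The extremal graphs therefore foliate the slice, apart from the set $r=u=0$. That set has codimension at least two and carries no flux. The unit normal $X$ of the foliation is divergence free, so by (2.7) each leaf is a global minimizer. Equality requires $N=X$. Then $\Omega$ is a union of leaves with base $A$, and $\Omega=\Omega_0$. Finally, the first variation

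$$\frac{d\,\mathrm{Area}}{dr_a}=\frac{\mathrm{Vol}(X_5)\,|\partial A|}{\sqrt{V(0)+u_r(r_a)^2}}$$

is $C^1$ in $r_a$. We have proved the following.

**Criterion A.** *If (2.4) holds and $V'(0)>0$, then strips, cylinders and balls have no phase transition.*

**General regions.** Assume in addition that $V''$ is locally Lipschitz and $(\sqrt V)''<0$. Let $A\subset\mathbb R^3$ be bounded and smooth. Suppose that it is strictly star-shaped, meaning that $\vec x$ has positive outward normal component on $\partial A$. Suppose also that it is mean convex, meaning that $\partial A$ has non-negative mean curvature. These conditions are familiar from the Plateau problem in hyperbolic space [19].

Introduce $z=\int_0^u\sqrt H\,du$ and $\theta(z)=-\partial_z\log\sqrt H=(\sqrt V)'$. Then $\theta>0$ and $\partial_z\theta<0$, and we extend $\theta$ to $z<0$ with these properties. A graph $z=\zeta(\vec x)$ anchored on $\partial A$ is extremal when

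$$\Big(\delta_{ij}-\frac{\partial_i\zeta\,\partial_j\zeta}{1+|\nabla\zeta|^2}\Big)\partial_i\partial_j\zeta+\theta(\zeta)=0,\qquad\zeta|_{\partial A}=0 .\tag{2.11}$$

By the Leray–Schauder theorem [20, Theorem 13.8], this problem has a $C^{2,\alpha}$ solution if the solutions with $\theta$ replaced by $\sigma\theta$, $0\le\sigma\le1$, obey a uniform $C^1$ bound. We verify that bound in three steps.

- *Height.* The maximum principle gives $\zeta\ge0$. The solution for a strip containing $A$ is a supersolution and bounds $\zeta$ from above.
- *Boundary gradient.* Let $\delta$ be the distance to $\partial A$ and $\theta_0=\theta(0)$. Take a collar $\delta\le\delta_0<1/\theta_0$ in which $\delta$ is smooth. Mean convexity gives $\nabla^2\delta\le0$ there. For $0<c<1/2$, the function $\bar\zeta=\theta_0^{-1}\log[\sin(\theta_0\delta+c)/\sin c]$ increases with $\delta$ and satisfies $\bar\zeta_{\delta\delta}=-\theta_0(1+\bar\zeta_\delta^2)$. It is thus a supersolution. For small $c$ it exceeds the height bound at $\delta_0$, so $|\nabla\zeta|\le\cot c$ on $\partial A$.
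- *Interior gradient.* Each $\partial_i\zeta$ solves a linear elliptic equation with zeroth-order coefficient $\sigma\,\partial_z\theta\le0$, so it is bounded by its boundary values.

A solution therefore exists. To calibrate it, take $X=h^{1/4}\nu$, where $\nu$ is a Euclidean unit vector in $(\vec x,z)$. Then

$$\mathrm{div}X=h^{1/4}(\partial\cdot\nu-\theta\,\nu_z).$$

Over $A$, choose $\nu=(-\nabla\zeta,1)/\sqrt{1+|\nabla\zeta|^2}$ for all $z$. Equation (2.11) gives $\mathrm{div}X=h^{1/4}\nu_z[\theta(\zeta)-\theta(z)]$. This is negative for $z<\zeta$ and positive for $z>\zeta$.

Outside $A$, choose $\nu$ to be the horizontal outward normal of the dilates of $\partial A$, for which $\mathrm{div}X\ge0$. The jump of $X$ across the wall over $\partial A$ also contributes non-negatively, since its outer normal component equals one.

By (2.7) the graph is a global minimizer. Equality forces $\Omega=\Omega_0$ over $A$, so $\Sigma$ contains $\Sigma_0$ and must equal it.

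The linearization of (2.11) is invertible because $\partial_z\theta<0$. By the implicit function theorem, $\zeta$ is $C^1$ along any smooth family of such regions. The first variation of the area is a boundary integral involving only $\nabla\zeta$, so the area is $C^2$ along the family.

**Criterion B.** *Under the assumptions of Criterion A, if $V''$ is locally Lipschitz and $(\sqrt V)''<0$, then bounded, smooth, strictly star-shaped, mean-convex regions have no phase transition.*

### 2.3 Entanglement entropy of $AdS_5\times S^5$

We set $\alpha'=1$. Without flavors, $S=F=e^\rho$, $h=R^4e^{-4\rho}$ and $4u=e^{-4\rho}-e^{-4\rho_*}$, where $\rho_*$ is the cut-off. Thus

$$V=R^{-4}\big(4u+e^{-4\rho_*}\big)^{3/2}.$$

Both $V'$ and $\sqrt V$ are positive, increasing and strictly concave, so both criteria apply. As $\rho_*\to\infty$, equation (2.5) gives the known width $2\sqrt\pi R^2e^{-\tilde\rho}\,\Gamma(\tfrac23)/\Gamma(\tfrac16)$ for turning point $\tilde\rho$.

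## 3 $AdS_5\times S^5$ with massive flavors

The smeared solutions of [6–8] have

$$ds_{10}^2=h^{-1/2}dx_{1,3}^2+h^{1/2}\big[F^2d\rho^2+S^2ds_{KE}^2+F^2(d\tau+A_{KE})^2\big]$$

and $F_{(1)}=Q_f\,p(\rho)\,(d\tau+A_{KE})$. The profile $p$ is non-decreasing and takes values in $[0,1]$. With a dot for $d/d\rho$, the BPS equations for any such profile are

$$\dot S=\frac{F^2}{S},\qquad\dot F=F\Big(3-\frac{2F^2}{S^2}-\frac{\dot\Phi}{2}\Big),\qquad\dot\Phi=Q_f\,p\,e^\Phi,\qquad\dot h=-\frac{Q_c}{S^4},\tag{3.1}$$

where $Q_c=4R^4$. Let $\epsilon_*=Q_fe^{\Phi(\rho_*)}$. With the usual infrared condition, the solution is

$$f:=e^{\Phi(\rho_*)-\Phi}=1+\epsilon_*\int_\rho^{\rho_*}p,\qquad F^2S^4=e^{6\rho}f,\qquad S^6=6\int_{-\infty}^\rho e^{6\sigma}f(\sigma)\,d\sigma .\tag{3.2}$$

The Landau pole $\rho_{LP}$ is the zero of $f$. The coordinate of section 2 is simply the shifted warp factor,

$$u=\frac{h-h(\rho_*)}{Q_c},\qquad\frac{d}{du}=-S^4\frac{d}{d\rho}.\tag{3.3}$$

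**Bounds on the solution.** Define

$$y=\frac{F^2}{S^2},\qquad\kappa=\frac{Q_c}{hS^4},\qquad g=Q_fe^\Phi,\qquad\eta=\dot\Phi=gp .$$

Equations (3.1) imply

$$\dot y=y(6-\eta-6y),\qquad\dot\kappa=\kappa(\kappa-4y),\qquad\dot\eta=\eta^2+g\dot p,\qquad\ddot\eta=2\eta^3+3\eta g\dot p+g\ddot p .\tag{3.4}$$

The function $f$ is non-increasing and concave, so $1\le f(\rho-\sigma)/f(\rho)\le1+\eta\sigma$ for $\sigma\ge0$. By (3.2), $1/y$ is the average of this ratio with weight $6e^{-6\sigma}$. Therefore

$$\frac{6}{6+\eta}\le y\le1 .\tag{3.5}$$

The additive constant in $h$ remains free. We require only that $h>0$ and

$$\kappa\ge2\qquad\text{for all }\rho\le\rho_* .\tag{3.6}$$

This says that $h$ is at most twice $R^4/S^4$. It follows from $\kappa_*\ge2$ and $\eta_*\le6$, where a star denotes the value at $\rho_*$. Indeed, then $y\ge1/2$ everywhere, so a value $\kappa<2$ would keep decreasing up to $\rho_*$. Both standard normalizations are covered.

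- *The choice $h(\rho_*)=R^4e^{-4\rho_*}$ of [8].* Here $\kappa_*=4y_*^{2/3}$ lies between $4y_*$ and $4$, so (3.6) holds whenever $\eta_*\le6$.
- *The choice $h(\rho_{LP})=0$ of [6,14].* Here $1/\kappa=\int_\rho^{\rho_{LP}}[S(\rho)/S(\sigma)]^4d\sigma\le\rho_{LP}-\rho\le1/\eta$, the last step by concavity of $f$. Thus $\kappa\ge6$ where $\eta\ge6$, and the previous argument covers smaller $\rho$. So (3.6) holds for every cut-off.

We will also use the range

$$0<\epsilon_*\le1,\qquad2\le\kappa_*\le\tfrac{17}4 .\tag{3.7}$$

Both normalizations lie in this range when $\epsilon_*\le1$. For the second, $\rho_{LP}-\rho_*\ge1$ and $\dot S/S\le1$ give $\kappa_*\le4/(1-e^{-4})$. The variant of the first used in [13] multiplies $\kappa_*$ by a factor between $1$ and $(1+7/720)^4$, so it also qualifies.

Since $\dot\kappa>0$ when $\kappa>4$, we always have $\kappa\le\max(4,\kappa_*)$. Hence $u\asymp S^{-4}$ and $V\asymp S^{-6}$ in the infrared, which proves (2.2). In the range (3.7), for all $\rho\le\rho_*$,

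$$2\le\kappa\le\tfrac{17}4,\qquad0\le\eta\le g\le1,\qquad\tfrac67\le y\le1 .\tag{3.8}$$

**Diagonal masses.** For flavors of a single mass, $p$ vanishes below a radius $\rho_q$. Above it [7,8],

$$S^5:\ \ p=(1-\sigma)^2,\ \ \sigma=e^{2(\rho_q-\rho)};\qquad\quad T^{1,1}:\ \ p=1-(1+\sigma)e^{-\sigma},\ \ \sigma=3(\rho-\rho_q).$$

A general diagonal mass matrix gives an average of these profiles over $\rho_q$, with $\rho_q=-\infty$ for massless flavors. In every case $\dot p$ is Lipschitz.

Let $b$ be any real number. Above threshold, on $S^5$,

$$\ddot p+(3-b)\dot p+\tfrac12b^2p=\dot p+\tfrac12\big[4\sigma-b(1-\sigma)\big]^2,\qquad p+\dot p=(1-\sigma)(1+3\sigma)\le\tfrac43 .$$

On $T^{1,1}$ the first expression is at least $e^{-\sigma}(3-b\sigma/2)^2$, because $p\ge\sigma^2e^{-\sigma}/2$. The second is $1+(2\sigma-1)e^{-\sigma}<3/2$. Thus

$$\ddot p+(3-b)\dot p\ge-\tfrac12b^2p,\qquad p+\dot p\le\tfrac32 .\tag{3.9}$$

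These inequalities are linear in $p$, so they hold almost everywhere for every diagonal mass matrix.

**Masses that mix flavors.** On $S^5$, each flavor $\chi_j$ couples to the adjoint fields $Z=(Z_1,Z_2,Z_3)$ through a unit vector $\alpha_j\in\mathbb C^3$. Divide the flavors into groups of $d$, and in each group take a cyclic mass term:

$$W=\sum_{j\in\mathbb Z_d}\big[\tilde\chi_j(\alpha_j\cdot Z)\chi_j+m\,\tilde\chi_j\chi_{j+1}\big].$$

In the standard dictionary [7,21], the D7-brane lies where the determinant of the effective mass matrix vanishes:

$$\prod_{j=1}^d(\alpha_j\cdot Z)=(-m)^d,\qquad|Z|=e^\rho,\quad|m|=e^{\rho_q}.\tag{3.10}$$

This embedding is holomorphic and hence supersymmetric. We smear $N_f/d$ such branes by taking the $\alpha_j$ independent and uniform on the unit sphere. The source is $U(3)$ invariant, so (3.1) applies with some profile $p_d$.

To find $p_d$, integrate $dF_{(1)}$ over a disc of radius $e^\rho$ in a complex line through the origin. This shows that $N_f\,p_d(\rho)$ counts the intersections of the branes with the disc. The brane (3.10) meets the line through a unit vector $\hat Z$ in $d$ points. All lie at $\rho=\rho_q+\frac1d\sum_j\xi_j$, where $\xi_j=-\log|\alpha_j\cdot\hat Z|$. Hence

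$$p_d(\rho)=\mathrm{Prob}\Big[\frac1d\sum_{j=1}^d\xi_j\le\rho-\rho_q\Big],\qquad\mathrm{Prob}[\xi_j\le\sigma]=(1-e^{-2\sigma})^2\quad(\sigma\ge0).\tag{3.11}$$

Each $p_d$ is continuous, and $p_1$ is the usual profile. The $\xi_j$ are independent with mean $3/4$, so the law of large numbers gives

$$p_d(\rho)\to\Theta(\rho-\rho_0),\qquad\rho_0=\rho_q+\tfrac34,\tag{3.12}$$

for $\rho\ne\rho_0$. Step profiles have been used before as approximations [7,22]. Here the step is a limit of supersymmetric brane distributions.

## 4 Computation of entanglement entropy

Write

$$\Big(-\frac{d}{du}\Big)^jV=S^{4j}\,V\,v_j,\qquad\Big(-\frac{d}{du}\Big)^j(hV)=S^{4j}\,hV\,c_j ,$$

and put $q=6-\eta$. Since $hV=S^{-8}F^{-2}$, equations (3.1) give $c_1=-q-4y$ and $c_{j+1}=\dot c_j+(c_1+4jy)c_j$. Using (3.4),

$$c_2=q^2+24y^2+\dot\eta,\qquad c_3=\ddot\eta+(4y-3q)\dot\eta-q^3+4yq^2+24y^2q-192y^3 .$$

Because $h$ is linear in $u$, the Leibniz rule gives

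$$\begin{aligned}v_1&=\kappa+c_1=\kappa+\eta-6-4y,\\ v_2&=2\kappa^2+2\kappa c_1+c_2=(\kappa-q)^2+(\kappa-4y)^2+8y^2+\dot\eta,\\ v_3&=6\kappa^3+6\kappa^2c_1+3\kappa c_2+c_3 .\end{aligned}\tag{4.1}$$

Thus $V''>0$. Also $V'(0)$ has the sign of

$$\Delta_*:=\frac{\dot H}{H}\bigg|_{\rho_*}=6+4y_*-\kappa_*-\eta_* .\tag{4.2}$$

### 4.1 Diagonal masses at arbitrary backreaction

To obtain (2.4) we must show that $v_3>0$. Substituting (3.4) in (4.1),

$$v_3=P+g\,\big[\ddot p+(3\kappa+6\eta+4y-18)\,\dot p\big],\tag{4.3}$$

where

$$\begin{aligned}P={}&6\kappa^3-6(q+4y)\kappa^2+3(q^2+\eta^2+24y^2)\kappa\\&+2\eta^3+(4y-3q)\eta^2-q^3+4yq^2+24y^2q-192y^3 .\end{aligned}$$

Set $\kappa=2+k$ and $y=1-t$. By (3.5) and (3.6), we have $k,t,\eta\ge0$ and $t(6+\eta)\le\eta$. Define

$$b=11-3k-\tfrac{16}3\eta,\qquad b_+=\max(b,0).$$

The coefficient of $\dot p$ in the bracket of (4.3) equals $3-b+\frac23(\eta-6t)$, which is at least $3-b_+$. Applying (3.9) with $b_+$ gives $v_3\ge P-\frac12\eta b_+^2$. Moreover $\eta b\le\eta(11-\frac{16}3\eta)\le\frac{363}{64}<6$. Hence

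$$v_3\ge P-3b_+ .\tag{4.4}$$

Expanding $P$ in the new variables gives

$$P=T+\tfrac43(\eta-6t)(\eta-3)^2+24t\Big[(k-1)^2+3kt+8t^2+\eta t+2\big(\eta-t(6+\eta)\big)\Big],$$

where

$$T=6k^3+(6\eta-24)k^2+(6\eta^2-12\eta+12)k+\tfrac{14}3\eta^3-8\eta^2-24\eta+48 .$$

So $P\ge T$. Finally we have the two identities

$$\begin{aligned}T={}&\tfrac32k(2k+\eta-5)^2+\tfrac92k(\eta-1)^2+\tfrac32(2k+2\eta-5)^2\\&+\tfrac{14}3\eta(\eta-2)^2+\tfrac16(28\eta^2-76\eta+63),\\[4pt]T-3b={}&\tfrac38k(4k+2\eta-9)^2+\tfrac98k(2\eta-1)^2+\tfrac3{16}(4k+4\eta-7)^2\\&+\tfrac76\eta(2\eta-3)^2+\tfrac13(3\eta-4)^2+\tfrac{23}{48}.\end{aligned}\tag{4.5}$$

The quadratic $28\eta^2-76\eta+63$ has negative discriminant, so both right-hand sides are positive. By (4.4), $v_3>0$ almost everywhere. Since $V''$ is locally Lipschitz, it is strictly decreasing. This proves (2.4). Criterion A and cases (ii) and (iii) of section 2.1 now give our main result.

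**Result 1.** *Consider the exact background on $S^5$ or $T^{1,1}$, with any diagonal masses, any $\epsilon_*$, and a warp factor obeying (3.6).*

- *If $\Delta_*>0$, strips, cylinders and balls have no phase transition. Their connected extremal surfaces are the unique minimizers in ten dimensions.*
- *If $\Delta_*=0$, the strip obeys a volume law up to $l_c=\pi\sqrt{2/V''(0)}$ and leaves it through a continuous transition.*
- *If $\Delta_*<0$, the strip has exactly one first-order transition, from a volume law to a connected extremal surface.*

In the normalization of [8], the condition $\Delta_*\ge0$ forces $\eta_*\le6$, so (3.6) is then automatic. Since $4y^{2/3}-4y\le16/27$, the first case includes every $\epsilon_*\le5$.

In the normalization $h(\rho_{LP})=0$, the strictly convex function $V$ diverges both in the infrared and at the Landau pole. So $H$ has a single maximum. This is the radius where the holographic $c$-function diverges [8,14]. The three cases correspond to a cut-off below, at and above that radius.

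Note that the exact disconnected area is finite in the infrared. The divergence in eq. (4.8) of [13] arises from using the expansion for $\rho>\rho_q$ below threshold. The dominance of the connected surface follows instead from (2.6).

### 4.2 General shapes

Assume (3.7). Then (3.8) gives $v_1<-4$, so $\Delta_*>0$. The condition $(\sqrt V)''<0$ is equivalent to $v_1^2>2v_2$. From (4.1),

$$v_1^2-2v_2=D-2\dot\eta,\qquad D=\mu(8y-\mu)-2(\kappa-4y)^2,\qquad\mu=6-\kappa-\eta .$$

By (3.8) and (3.9), $\dot\eta=g^2p^2+g\dot p\le3/2$. The function $D$ is concave in each of $\kappa$, $\eta$ and $y$ separately. Its minimum on the box (3.8) is therefore at a vertex, where it takes these values:

| $(\kappa,\eta)$ | $(2,0)$ | $(2,1)$ | $(17/4,0)$ | $(17/4,1)$ |
|---|---|---|---|---|
| $y=1$ | $8$ | $7$ | $173/16$ | $85/16$ |
| $y=6/7$ | $360/49$ | $367/49$ | $5949/784$ | $2533/784$ |

All of them exceed $3$, so Criterion B applies.

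**Result 2.** *For any diagonal masses on $S^5$ or $T^{1,1}$, in the range (3.7), there is no phase transition among bounded, smooth, strictly star-shaped, mean-convex regions. This includes every bounded smooth convex region.*

### 4.3 Masses that mix flavors

Fix $\epsilon_*$ and $\kappa_*$ in the range (3.7), and fix $\rho_q$ with $\rho_0<\rho_*$. The bounds (3.8) use only that $p$ is non-decreasing with values in $[0,1]$. They hold for every $p_d$ and for the step (3.12). Consequently

$$V'=S^4V(6+4y-\kappa-\eta)>4S^4V .\tag{4.6}$$

Consider the step first. Let $u_0>0$ correspond to $\rho_0$, and put $E_0=V(u_0)$. As $u$ increases through $u_0$, the function $\eta$ drops from a positive value to zero, while $S$, $V$, $y$ and $\kappa$ are continuous. So $V'$ jumps upward, and it is smooth on either side. As a function of $V$, the quantity $1/V'$ is therefore a locally Lipschitz function minus $\gamma\,\Theta(V-E_0)$, with $\gamma>0$. For $E=V(a)$ slightly above $E_0$,

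$$\ell_\infty(a)=2\int_{V(0)}^{E}\frac{dV}{V'\sqrt{E-V}}=\ell_\infty(u_0)-4\gamma\sqrt{E-E_0}+O(E-E_0).\tag{4.7}$$

We can thus fix $a_2>u_0$, as close to $u_0$ as we like, with $\ell_\infty(a_2)<\ell_\infty(u_0)$.

Now take $d$ finite. By (3.2), (3.12) and dominated convergence, $V_d\to V_\infty$ locally uniformly. By (4.6), on bounded intervals $V_d(a)-V_d(u)\ge c\,(a-u)$ for $u\le a$, with $c>0$ independent of $d$. Dominated convergence in (2.5) then gives $\ell_d(a)\to\ell_\infty(a)$. So $\ell_d(a_2)<\ell_d(u_0)$ for all large $d$, and case (i) of section 2.1 applies.

**Result 3.** *In the range (3.7), with $\rho_q+\frac34<\rho_*$, the background of the smeared branes (3.10) has a first-order transition in the strip EE for every sufficiently large finite $d$.*

The turning point jumps across $u_0$ or $a_2$, so this transition occurs at the mass scale, however far away the cut-off is. It realizes the steep-wall mechanism of [3,4] with supersymmetric D7-branes.

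## 5 Conclusion

We have determined the phase structure of the strip EE in the exact smeared D3/D7 background with arbitrary diagonal masses. The absence of a transition, argued at first order in [13], holds to all orders and against all ten-dimensional competitors, precisely when $H$ is still increasing at the cut-off. Under that condition it also holds for cylinders and balls, and for $\epsilon_*\le1$ it holds for all smooth convex regions.

The reason is the gradual mass threshold expressed by (3.9). A cyclic mass matrix sharpens the threshold and produces a first-order transition while keeping zero temperature and supersymmetry.

These are statements about the two-derivative smeared solution, which requires $1\ll N_f\ll N_c$. Its regime of validity is discussed in [8,14]. Three questions remain open. We have not shown that Result 2 extends to the whole range $\Delta_*>0$. We have not found the smallest cycle length $d$ in Result 3. It would also be interesting to know whether a counterpart of (2.4) holds at finite temperature.
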